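# The orthogonal Plücker relations in arbitrary signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueroa-O'Farrill and Papadopoulos conjectured that, in a euclidean or lorentzian space of dimension $2p$ or $2p+1$, a $p$-form satisfying $[\iota_\Xi F,F]=0$ for all $(p-2)$-vectors $\Xi$ is a sum of two orthogonal decomposable forms. We find all solutions of these relations, for every $p$ and in every dimension, when the inner product has index at most $p$. Equivalently, we give normal forms for all metric $n$-Lie algebras of index at most $n+1$. For $n\ge4$, such a description was known only in index $0$ and $1$. It follows that the conjecture holds in exactly the non-split signatures, and we describe the additional solutions in split signature. We also determine all signatures in which every solution is an orthogonal sum of decomposable forms.

## 1. Introduction

Let $V$ be a real vector space of dimension $d$ with a nondegenerate symmetric bilinear form having $r$ negative and $t$ positive directions. The overall sign of the form is irrelevant, so we assume $r\le t$ and call $r$ the *index*. We identify $V$ with $V^*$, and we identify $\Lambda^2V$ with $\mathfrak{so}(V)$, acting on $\Lambda V$ by
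$$(a\wedge b)\cdot F=a\wedge\iota_bF-b\wedge\iota_aF .$$
Let $p\ge2$. We call $F\in\Lambda^pV$ a *solution* if
$$(\iota_\Xi F)\cdot F=0\qquad\text{for all }\Xi\in\Lambda^{p-2}V. \tag{1}$$
For $p\geq3$, the solutions are exactly the forms $\langle[x_1,\dots,x_{p-1}],x_p\rangle$ of metric $(p-1)$-Lie algebra structures on $V$ [FP].

The *support* $\operatorname{supp}F$ is the smallest subspace $S$ with $F\in\Lambda^pS$. Two forms are *orthogonal* if their supports are orthogonal. The supports may then still meet in a totally isotropic subspace. A form is *decomposable* if it is a wedge product of vectors; this includes $0$.

Figueroa-O'Farrill and Papadopoulos [FP] conjectured that, for $r\le1$, a solution is decomposable if $d<2p$, and is a sum of two orthogonal decomposable forms if $d\in\{2p,2p+1\}$. They verified this in several cases with $p\le5$.

### 1.1 Previous results

The case $p=2$ is the classical theory of normal forms in $\mathfrak{so}(V)$. For $p\ge3$, the solutions are known in the following cases.

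| Case | Authors |
|---|---|
| $r=0$, all $p$ | Nagy [N], Papadopoulos [P]; for $p=4$ also Gauntlett–Gutowski [GG] |
| $r=1$, all $p$ | Medina [M] for $p=3$; de Medeiros–Figueroa-O'Farrill–Méndez-Escobar [MFM1] for $p=4$; Figueroa-O'Farrill [F1] for $p\ge5$ |
| $p=3$, $r=2,3$ | Baum–Kath [BK], Kath–Olbrich [KO1, KO2] |
| $p=4$, $r=2$ | de Medeiros–Figueroa-O'Farrill–Méndez-Escobar [MFM2] |
| $p=4$, centre containing a maximal isotropic subspace (explicit for $r\le4$) | de Medeiros–Figueroa-O'Farrill–Méndez-Escobar–Ritter [MFMR] |
| $d<2p$ | Bai–Wu–Chen [BWC] over $\mathbb C$; Geng–Ren–Chen [GRC] over $\mathbb R$ for $d=p+2$ |

The first two rows cover the original conjecture. In general signature there is an inductive description by double extensions [F2], whose data remain subject to the Jacobi identity.

### 1.2 The building blocks

A *null frame* consists of vectors $u_1,\dots,u_p,v_1,\dots,v_p$ with
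$$\langle u_i,u_j\rangle=\langle v_i,v_j\rangle=0,\qquad \langle u_i,v_j\rangle=\delta_{ij},$$
together with a nonzero multiple $\Omega$ of $u_1\wedge\dots\wedge u_p$. We put $\Omega_i=\iota_{v_i}\Omega$ and $\Omega_{ij}=\iota_{v_j}\iota_{v_i}\Omega$. We extend the inner product bilinearly to $V_{\mathbb C}$.

A *block* is a $p$-form of one of the following five types.

**(D)** A decomposable form.

**(L)** A form $u_1\wedge\dots\wedge u_{p-3}\wedge\Psi_{\mathfrak l}$, for $p\geq 3$. Here $\mathfrak l\subset V$ is a nondegenerate subspace of dimension greater than $3$. It carries a Lie bracket with simple complexification for which the inner product is invariant, and $\Psi_{\mathfrak l}\in\Lambda^3\mathfrak l$ is the Cartan form $\langle[x,y],z\rangle$. The $u_i$ are a basis of a totally isotropic subspace of $\mathfrak l^\perp$.

**(C)** A form $\Phi+\bar\Phi$, where $\Phi\in\Lambda^pV_{\mathbb C}$ is decomposable and orthogonal to $\bar\Phi$.

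**(T)** A form $\sum_if_i\wedge\Omega_i$, for a null frame and vectors $f_i\in V$ with $\langle f_i,u_j\rangle=\langle f_j,u_i\rangle$. This is a tangent vector at $\Omega$ to the cone of decomposable forms.

**(H)** For a null frame, $c\in\mathbb R$ and $2\le m\le p$, a form
$$c\,\Omega+\sum_{i\le m}v_i\wedge\Omega_i+\sum_{i\le p}a_i\wedge\Omega_i+\sum_{i<j\le m}\rho_{ij}\wedge\Omega_{ij}.$$
Here $W$ is a euclidean subspace orthogonal to the frame, $\rho:\mathfrak{so}(m)\to\mathfrak{so}(W)=\Lambda^2W$ is a nonzero representation, $\rho_{ij}=\rho(e_i\wedge e_j)$ for the standard basis of $\mathbb R^m$, and $a_i\in W$. We require that:

- $a_i$ is $\rho$-invariant for $i>m$;
- if $m\ge3$, then $a_1=\dots=a_m=0$;
- if $m\ge4$, then $W$ is a direct sum of modules of homogeneous harmonic polynomials on $\mathbb R^m$.

The Lorentzian blocks (L) appear in [MFM1], and the cotangent algebra of a simple $n$-Lie algebra [F1] is of type (T). For $m=p$, type (H) is a double extension in the sense of [F2], built from the $n$-Lie modules classified by Dzhumadil'daev [D].

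### 1.3 Results

**Theorem 1.** *Let $r\le p$, with $d$ arbitrary. A $p$-form is a solution if and only if it is a sum of mutually orthogonal blocks. Moreover:*

1. *Nonzero blocks of types (C), (T), (H) occur only if $r=p$.*
2. *Blocks of type (L) occur only if $r\ge p-3$. The algebra $\mathfrak l$ is compact, except that $\mathfrak{sl}(3,\mathbb R)$ can occur when $r=p$.*
3. *If $r\le p-3$, the nonzero blocks of a solution are unique up to order.*

The next theorem answers the question of [FP] in every signature. Note that $d\le2p+1$ forces $r\le p$.

**Theorem 2.**

1. *If $d<2p$, the solutions are the decomposable forms.*
2. *If $d\in\{2p,2p+1\}$ and $r<p$, the solutions are the sums of two orthogonal decomposable forms.*
3. *In the split signatures $(p,p)$ and $(p,p+1)$, the solutions are these sums together with the forms of types (C) and (T). Some solutions are not orthogonal sums of decomposable forms, even over $\mathbb C$.*

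**Theorem 3.** *Let $p\ge3$. Every solution in signature $(r,t)$ is a sum of mutually orthogonal decomposable forms if and only if*
$$r\le p-4,\qquad\text{or}\qquad r\le p-1\ \text{ and }\ t\le p+4 .$$

The proofs begin with a reduction that is valid for every index.

**Theorem 4.** *In any signature, every solution is a sum $F_0+F_1+\dots+F_\ell$ of mutually orthogonal solutions with the following properties.*

- *Each $F_j$ with $j\ge1$ is of type (D) or (L), or equals $\Phi+\bar\Phi$, where $\Phi\perp\bar\Phi$ and $\Phi$ is a complex form of type (D) or (L).*
- *$F_0$ has a maximal totally isotropic ideal $N$ such that*
$$F_0\in V\wedge\Lambda^{p-1}N+\Lambda^2N^\perp\wedge\Lambda^{p-2}N .$$

Complex forms of type (L) are defined as above, using a complex simple Lie algebra $\mathfrak l\subset V_{\mathbb C}$.

**What is new.** To my knowledge, Theorem 1 is new for all $p\ge5$ and $2\le r\le p$. It is also new for $p=4$ and $r=3,4$, where it needs no hypothesis on the centre. Theorem 2(1) is due to [BWC]. The other parts of Theorem 2, and Theorem 3, are new outside the cases in the table. Theorem 4 extends to all $p$ the reduction of metric Lie algebras to quadratic extensions [KO2].

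Theorem 1 gives a complete list of normal forms; for $r>p-3$ I do not claim that the list is irredundant. By Lemma 5(c) below, the case $r=p+1$ includes the metric Lie algebras of index $4$, for which I know of no classification.

The idea of studying $N^\perp/N$ for an isotropic ideal $N$ comes from the work of Bérard-Bergery and Kath–Olbrich on metric Lie algebras (see [KO2]). It was used for $n$-Lie algebras in [F2, BWC]. Isometries of the kind used in (6) below appear in [F1, MFMR].

## 2. Preliminaries

Besides the theorems of Levi and Weyl and basic highest weight theory, we use three known facts. All algebras and modules are finite-dimensional.

**(K1)** A Lie algebra with a faithful semisimple module is reductive. The restriction of a semisimple module to an ideal is semisimple [B, §6].

**(K2)** For a complex simple Lie algebra $\mathfrak l$, the invariants of degree at most $3$ in $\Lambda\mathfrak l$ are spanned by $1$ and the Cartan form [K].

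**(K3)** For $n\ge3$, a complex simple $n$-Lie algebra has dimension $n+1$ (Ling [L]).

The rest of this section holds over $\mathbb R$ and over $\mathbb C$.

The support of $F$ is spanned by the contractions of $F$ with $p-1$ vectors. We have $\iota_xF=0$ if and only if $x\perp\operatorname{supp}F$. Put
$$\mathfrak g(F)=\{\iota_\Xi F:\Xi\in\Lambda^{p-2}V\}\subset\Lambda^2\operatorname{supp}F .$$
If $X\cdot F=0$, then $[X,\iota_\Xi F]=\iota_{X\cdot\Xi}F$. So, for a solution, $\mathfrak g(F)$ is an ideal in the annihilator of $F$ in $\mathfrak{so}(V)$.

An *ideal* of a solution $F$ is a $\mathfrak g(F)$-invariant subspace $I\subset V$. Equivalently, $F(I,I^\perp,\dots)=0$, where the dots stand for arbitrary vectors. Thus $I^\perp$ is also an ideal. If $p\ge3$ and two ideals satisfy $I\cap J=0$, then $F(I,J,\dots)=0$, because a bracket with one entry in $I$ and another in $J$ lies in $I\cap J$.

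**Lemma 5.**

(a) *Decomposable forms are solutions.*

(b) *If $F_1\perp F_2$ and two of $F_1$, $F_2$, $F_1+F_2$ are solutions, then so is the third.*

(c) *Let $G$ be a solution, and let $u_1,\dots,u_k$ span a totally isotropic subspace $K$ orthogonal to $\operatorname{supp}G$. Then $u_1\wedge\dots\wedge u_k\wedge G$ is a solution.*

*Proof.* (a) If $P$ is the support, each element of $\Lambda^2P$ preserves $P$ and has trace zero on it.

(b) The cross terms $(\iota_\Xi F_1)\cdot F_2$ and $(\iota_\Xi F_2)\cdot F_1$ vanish.

(c) Put $\nu=u_1\wedge\dots\wedge u_k$. Then $\mathfrak g(\nu\wedge G)\subset\mathfrak g(G)+K\wedge K^\perp$, and both summands annihilate $\nu$. The first also annihilates $G$. An element $u\wedge x$ with $u\in K$ sends $G$ to $u\wedge\iota_xG$, and $\nu\wedge u=0$. ∎

In particular, blocks of types (D), (L) and (C) are solutions.

We say that a solution $F_1$ *splits off* a solution $F$ if $F'=F-F_1$ is orthogonal to $F_1$ and $\operatorname{supp}F'\subsetneq\operatorname{supp}F$. In that case $F'$ is a solution and $\operatorname{supp}F_1\subset\operatorname{supp}F$. Anything that later splits off $F'$ has its support in $\operatorname{supp}F'$, and so is orthogonal to $F_1$. Repeated splitting therefore terminates and produces mutually orthogonal summands. Every nonzero solution splits off itself.

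**Lemma 6.** *Let $E\subset V$ be nondegenerate, and let $0\neq G\in\Lambda^qE$ have support $E$, where $q\ge2$. Suppose that $F=\nu\wedge G+F'$ is a solution, with $0\ne\nu\in\Lambda^{p-q}E^\perp$ and $F'\in\Lambda^pE^\perp$. Then $\nu$ is decomposable (a scalar if $q=p$), $\nu\wedge G\perp F'$, and $\operatorname{supp}F'\subsetneq\operatorname{supp}F$.*

*Proof.* Contraction with a vector of $E$ kills $F'$. Contracting $F$ with $q-1$ or $q$ vectors of $E$, and otherwise with vectors of $E^\perp$, shows that $E+\operatorname{supp}\nu\subset\operatorname{supp}F$. This gives the last assertion. If $q=p$, there is nothing more to prove.

Suppose $q<p$. Contracting with $q-1$ vectors of $E$ and $p-q-1$ vectors of $E^\perp$ shows that $x\wedge e\in\mathfrak g(F)$ for all $x\in\operatorname{supp}\nu$ and $e\in E$. Hence, in $\Lambda V=\Lambda E^\perp\otimes\Lambda E$,
$$0=(x\wedge e)\cdot F=\pm(x\wedge\nu)\otimes\iota_eG\ \pm\ \iota_x\nu\otimes(e\wedge G)\ \pm\ \iota_xF'\otimes e .$$
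Only the middle term has degree $q+1$ in $E$.

Choose $e$ non-null. Then $\iota_eG\neq0$, and $\iota_eG$ and $e$ are linearly independent: for $q\ge3$ their degrees differ, and for $q=2$ they are orthogonal. Therefore $x\wedge\nu=0$ and $\iota_xF'=0$ for all $x\in\operatorname{supp}\nu$. The first equation makes $\nu$ decomposable. The second gives the orthogonality. ∎

## 3. The reduction in arbitrary signature

Let $F$ be a solution and $N$ a maximal totally isotropic ideal. Put $U=N^\perp$ and $W=U/N$. The space $W$ has a nondegenerate inner product and an action of $\mathfrak g(F)$.

By maximality of $N$, the module $W$ has no nonzero totally isotropic submodule. For any submodule $E$, the intersection $E\cap E^\perp$ is totally isotropic, so it vanishes. Thus
$$\text{every submodule of $W$ is nondegenerate, and $W$ is semisimple.}\tag{2}$$

**Proposition 7.** *If $p\geq 3$ and $F(U,U,U,\dots)\ne0$, then a form of one of the kinds allowed for $F_1$ in Theorem 4 splits off $F$.*

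*Proof.* **Step 1: a solution on $W$.** Let $q\ge3$ be the largest number of arguments from $U$ on which $F$ can be nonzero. Choose $y_1,\dots,y_{p-q}\in V$ such that
$$G=F(\,\cdot\,,\dots,\,\cdot\,,y_1,\dots,y_{p-q})|_U\neq0 .$$
Since $F(N,U,\dots)=0$, this is a $q$-form on $W$.

Let $\mathfrak g'$ be the span of the $\iota_\Xi F$ with $\Xi\in U\wedge\Lambda^{p-3}V$. It is an ideal of $\mathfrak g(F)$ and it kills $N$. By skew-symmetry it maps $V$ into $U$. Let $\mathfrak h'$ be its image in $\mathfrak{so}(W)$.

For $X\in\mathfrak g'$, evaluate $X\cdot F=0$ on $q$ vectors of $U$ and on $y_1,\dots,y_{p-q}$. The terms containing some $Xy_j$ vanish by maximality of $q$. Hence $\mathfrak h'\cdot G=0$.

Since $q\ge3$, we also have $\mathfrak g(G)\subset\mathfrak h'$. So $G$ is a solution and $\mathfrak g(G)$ is an ideal of $\mathfrak h'$. By (2) and two applications of (K1), $W$ is a semisimple $\mathfrak g(G)$-module.

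**Step 2: a simple ideal.** Choose a nontrivial irreducible $\mathfrak g(G)$-submodule $E\subset W_{\mathbb C}$.

We claim that $E$ is nondegenerate. Otherwise $E\subset E^\perp$. If $E'$ is an invariant complement to $E^\perp$, then $E\cap E'=0$. So both $G(E,E',\dots)$ and $G(E,E^\perp,\dots)$ vanish, and $E$ is a trivial module. This proves the claim.

It follows that $G=G_E+G'$, with $G_E\in\Lambda^qE$ and $G'\in\Lambda^qE^\perp$. As $q\ge3$, we have $\mathfrak g(G)_{\mathbb C}=\mathfrak g(G_E)\oplus\mathfrak g(G')$. Thus $G_E$ makes $E$ a simple $(q-1)$-Lie algebra.

If $q=3$, then $G_E$ is a Cartan form and $\mathfrak g(G_E)=\operatorname{ad}E$. If $q\ge4$, then by (K3) $G_E$ is a volume form and $\mathfrak g(G_E)=\mathfrak{so}(E)$. In both cases $\operatorname{supp}G_E=E$ and $\mathfrak g(G_E)$ is semisimple. Its invariants of degree at most $q$ in $\Lambda E$ are spanned by $1$ and $G_E$; for $q=3$ this is (K2).

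Either $\bar E=E$, or $\bar E\cap E=0$. In the second case $G(\bar E,E,\dots)=0$, so $\bar E\perp E$. Let $E_j$ run over the one or two distinct spaces among $E,\bar E$, and put $G_j=G_{E_j}$. The real points of $\bigoplus_j\mathfrak g(G_j)$ form a semisimple subalgebra $\mathfrak s\subset\mathfrak h'$.

**Step 3: lifting to $V$.** By Levi's theorem, $\mathfrak s$ lifts to a subalgebra of $\mathfrak g'$, which we also call $\mathfrak s$. By Weyl's theorem, $V=S\oplus V'$, where $S=\mathfrak sV\subset U$ and $V'=S^\perp$ is the space of invariants.

Since $\mathfrak s$ kills $N$, we have $S\cap N=0$. So $S$ projects isometrically onto $\mathfrak sW$, and we identify $S_{\mathbb C}$ with $\bigoplus_jE_j$.

The form $F\in\Lambda V'\otimes\Lambda S$ is $\mathfrak s$-invariant. It has degree at most $q$ in $S$, because $S\subset U$. By Step 2,
$$F=F'+\sum_j\Phi_j,\qquad \Phi_j=\nu_j\wedge G_j,$$
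with $F'\in\Lambda^pV'$ and $\nu_j\in\Lambda^{p-q}V'_{\mathbb C}$. Each $\nu_j$ is nonzero, since $G$ is nonzero on $E_j$.

By maximality of $q$, we have $\iota_x\nu_j=0$ for $x\in U\cap V'$. Since $U=S\oplus(U\cap V')$, this gives $\operatorname{supp}\nu_j\subset N_{\mathbb C}$. By Lemma 6, $\nu_j$ is decomposable and $\Phi_j\perp F-\Phi_j$. So $\Phi_j$ is of type (D) or (L), and it splits off $F$ over $\mathbb C$.

If $\bar E=E$, then $\nu_1$ and $G_1$ are real, and we are done. Otherwise $\Phi_2=\bar\Phi_1$, and $\Phi_1\perp\Phi_2$ because $\operatorname{supp}\Phi_j\subset N_{\mathbb C}+E_j$. Both are then orthogonal to $F'$, and $\Phi_1+\bar\Phi_1$ splits off $F$. ∎

*Proof of Theorem 4.* Apply Proposition 7 as long as possible, choosing a maximal totally isotropic ideal of the remainder each time. We reach a solution $F_0$ with $F_0(N,U,\dots)=0$ and $F_0(U,U,U,\dots)=0$. (The second condition is vacuous for $p=2$.)

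Choose a Witt decomposition $V=N\oplus W\oplus N^*$, where $N^*$ is a totally isotropic subspace dual to $N$. The first condition says that no monomial of $F_0$ contains a factor from $N^*$ together with another factor from $N^*\oplus W$. The second excludes three factors from $W$. This is the required form. ∎

## 4. The equations along an isotropic $p$-plane

Fix a null frame. Let $N$ and $N^*$ be the spans of the $u_i$ and of the $v_i$, and let $W=(N\oplus N^*)^\perp$, of any signature. Consider
$$F=c\,\Omega+\sum_if_i\wedge\Omega_i+\sum_{i<j}C_{ij}\wedge\Omega_{ij},\qquad f_i=a_i+b_i,\quad b_i=\sum_jB_{ij}v_j, \tag{3}$$
where $c,B_{ij}\in\mathbb R$, $a_i\in W$ and $C_{ij}=-C_{ji}\in\mathfrak{so}(W)$.

We regard the *data* $a,B,C$ as tensors on $N$, so that for example $B_{ij}=B(u_i,u_j)$. With $\Omega$ fixed, these tensors do not depend on the choice of dual bases of $N$ and $N^*$. Put $\beta_{ij}=B_{ij}-B_{ji}$. The symbol $\sum_{\rm cyc}$ denotes the sum over cyclic permutations of $i,j,k$.

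We have $u_k\wedge\Omega_i=\delta_{ki}\Omega$, $\;u_k\wedge\Omega_{ij}=\delta_{kj}\Omega_i-\delta_{ki}\Omega_j$, and $\iota_wC_{ij}=-C_{ij}w$ for $w\in W$. These give
$$(u_k\wedge u_l)\cdot F=\beta_{kl}\,\Omega, \tag{4}$$
$$(u_k\wedge w)\cdot F=\langle a_k,w\rangle\,\Omega+\sum_l\big((C_{lk}-B_{lk})w\big)\wedge\Omega_l. \tag{5}$$
By (5), for $w_k\in W$ the isometry $\exp\big(\sum_ku_k\wedge w_k\big)$ preserves the shape (3). It fixes $B$ and $C$, may change $c$, and acts on $a$ by
$$a_l\longmapsto a_l+\sum_k(C_{lk}-B_{lk})w_k. \tag{6}$$

**Lemma 8.** *If (3) is a solution, then for all indices*
$$\sum_{\rm cyc}\beta_{ij}B_{kl}=0, \tag{E1}$$
$$\sum_{\rm cyc}(C_{ij}-\beta_{ij})a_k=0, \tag{E2}$$
$$[C_{ij},C_{kl}]=\beta_{ij}C_{kl}+B_{jk}C_{il}-B_{ik}C_{jl}+B_{jl}C_{ki}-B_{il}C_{kj}, \tag{E3}$$
$$\sum_{\rm cyc}(C_{lk}-B_{lk})C_{ij}=0. \tag{E4}$$
*Conversely, if $\beta=0$ and these equations hold, then (3) is a solution. The image of $\mathfrak g(F)$ in $\mathfrak{so}(N^\perp/N)=\mathfrak{so}(W)$ is spanned by the $C_{ij}$.*

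*Proof.* The space $\mathfrak g(F)$ is spanned by three kinds of contractions.

Contracting with all $v_l$ for $l\ne i,j$ gives a nonzero multiple of
$$X_{ij}=M_{ij}+C_{ij}+u_i\wedge a_j-u_j\wedge a_i+c\,u_i\wedge u_j,\qquad M_{ij}=b_i\wedge u_j+u_i\wedge b_j .$$

Contracting with all $v_l$ for $l\ne i,j,k$ gives a nonzero multiple of
$$c\,u_i\wedge u_j\wedge u_k+\sum_{\rm cyc}(f_i\wedge u_j\wedge u_k+C_{ij}\wedge u_k).$$
One further contraction, with $x\in N\oplus W$, gives
$$Y_{ijk}(x)=\sum_{\rm cyc}\big(\langle f_i,x\rangle\,u_j\wedge u_k+u_k\wedge C_{ij}x\big).$$

Finally, contractions that involve at least two vectors of $N\oplus W$ lie in $\Lambda^2N$. The last assertion of the lemma follows from this list.

We now compute the action of these elements on $F$. The operator $M=M_{ij}$ preserves $N$ and $N^*$ and kills $W$. It satisfies $Mu_k=B_{jk}u_i-B_{ik}u_j$, so $M\cdot\Omega=-\beta_{ij}\Omega$. Therefore $(M+C_{ij})\cdot F$ has the shape (3), with data
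$$\begin{aligned}
c'&=-\beta_{ij}c,\\
a'&=-\beta_{ij}a+C_{ij}a-a(M\cdot),\\
B'&=-\beta_{ij}B-B(M\cdot,\cdot)-B(\cdot,M\cdot),\\
C'&=-\beta_{ij}C+[C_{ij},C]-C(M\cdot,\cdot)-C(\cdot,M\cdot).
\end{aligned}$$
By (4) and (5), the other terms of $X_{ij}$ contribute only to the first two components. The equations $B'=0$ and $C'=0$ are (E1) and (E3). The coefficient of $\Omega$ in $X_{ij}\cdot F$ is
$$-\beta_{ij}c+\langle a_i,a_j\rangle-\langle a_j,a_i\rangle+c\beta_{ij}=0 .$$
The $W$-valued coefficient of $\Omega_k$ is
$$(C_{ij}-\beta_{ij})a_k-B_{jk}a_i+B_{ik}a_j+(C_{ki}-B_{ki})a_j-(C_{kj}-B_{kj})a_i ,$$
which is the left side of (E2). So the equations $X_{ij}\cdot F=0$ are equivalent to (E1)–(E3).

By (4), the equations $Y_{ijk}(u_l)\cdot F=0$ are (E1) again. For $w\in W$, (4) and (5) give
$$Y_{ijk}(w)\cdot F=\Big\langle\sum_{\rm cyc}(\beta_{ij}-C_{ij})a_k,\,w\Big\rangle\Omega+\sum_l\Big(\sum_{\rm cyc}(C_{lk}-B_{lk})C_{ij}w\Big)\wedge\Omega_l .$$
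This vanishes for all $w$ exactly when (E2) and (E4) hold. If $\beta=0$, then $\Lambda^2N$ annihilates $F$ by (4), which proves the converse. ∎

**Corollary 9.** *Blocks of types (T) and (H) are solutions.*

*Proof.* The blocks of type (T) are the forms (3) with $\beta=0$ and $C=0$. For these, all four equations are trivial.

For type (H), we have $B=\operatorname{diag}(1,\dots,1,0,\dots,0)$ of rank $m$, and $C$ is $\rho$ extended by zero. Equation (E1) is trivial. Equation (E2) follows from the conditions on the $a_i$. Equation (E3) says that $\rho$ is a representation.

Equation (E4) is alternating in $i,j,k$, and it is trivial if any index exceeds $m$. For distinct $i,j,k\le m$ and $l=k$, it reads $[\rho_{ki},\rho_{jk}]=\rho_{ij}$, which holds. For four distinct indices it reads
$$\rho_{lk}\rho_{ij}+\rho_{li}\rho_{jk}+\rho_{lj}\rho_{ki}=0. \tag{7}$$
This holds for the operators $x_i\partial_j-x_j\partial_i$ on polynomials. ∎

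## 5. Proof of Theorem 1

Orthogonal sums of blocks are solutions, by Lemma 5 and Corollary 9. For the converse, it suffices to show that, when $r\le p$, some block splits off every nonzero solution $F$.

### 5.1 Setup

If $0\neq\Phi\in\Lambda^pV_{\mathbb C}$ is orthogonal to $\bar\Phi$, then $\operatorname{supp}\Phi$ is totally isotropic for the hermitian form $\langle x,\bar y\rangle$. Hence
$$p\le\dim\operatorname{supp}\Phi\le r. \tag{8}$$
For $r\le p$, this forces $r=p$ and makes $\Phi$ decomposable. So every form produced by Proposition 7 is a block.

Let $N$ be a maximal totally isotropic ideal of $F$, so that $\dim N\le r\le p$. By Proposition 7 we may assume that $F(N^\perp,N^\perp,N^\perp,\dots)=0$. If $\dim N=p$, then $F$ has the shape (3), as in the proof of Theorem 4.

If $\dim N<p$, we *enlarge* $V$ by $p-\dim N$ orthogonal hyperbolic planes, and add one null vector from each plane to $N$. The module $W$ does not change, and $F$ is now a solution of shape (3). One added vector, say $u_p$, does not occur in $F$. Hence $c=0$ and $f_i=0$ for $i\ne p$. Therefore
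$$\text{if $V$ was enlarged, then $\operatorname{rank}B\le1$, and $F$ is decomposable when $C=0$.}\tag{9}$$
A form that splits off $F$ has its support in $\operatorname{supp}F$, so it is a form on the original space.

Let $\mathfrak h\subset\mathfrak{so}(W)$ be the span of the $C_{ij}$. By Lemma 8, (2) and (K1), it is a reductive Lie algebra. We need two observations.

**(i)** *If $\beta\ne0$, then in a suitable basis $B_{ij}=0$ unless $i,j\le2$.*

This is familiar from Filippov's description of $(n+1)$-dimensional $n$-Lie algebras [Fi]. Equation (E1) says that $\beta\wedge B(\cdot,y)=0$ for all $y\in N$. Since $B\ne0$, we get $\beta=\theta_1\wedge\theta_2$ for two linear forms, and every $B(\cdot,y)$ lies in their span. So does every $B(y,\cdot)=B(\cdot,y)-\beta(\cdot,y)$.

**(ii)** *If $B_{ij}=0$ unless $i,j\le m$, then $\mathfrak h_1=\operatorname{span}\{C_{kl}:l>m\}$ is central in $\mathfrak h$.*

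For $l>m$, equation (E3) becomes
$$[C_{ij},C_{kl}]=\beta_{ij}C_{kl}+B_{jk}C_{il}-B_{ik}C_{jl}. \tag{10}$$
So $\mathfrak h_1$ is an ideal. If also $j>m$, the right side is $-B_{ik}C_{jl}$, and by (E3) the elements $C_{jl}$ with $j,l>m$ are central. Thus $\mathfrak h_1$ is a solvable ideal of a reductive algebra, and hence central.

Taking $m=2$, we conclude that $\mathfrak h$ is abelian unless $B$ is symmetric of rank at least $3$. The following three cases are therefore exhaustive.

### 5.2 The case $C=0$

By (9), we may assume that $V$ was not enlarged. If $\beta=0$, then $F$ is of type (T).

Suppose $\beta\ne0$, and use the basis from (i). Equation (E2) gives $a_k=0$ for $k\ge3$. So
$$F=\omega\wedge\Omega_{12},\qquad \omega=f_1\wedge u_2+u_1\wedge f_2+c\,u_1\wedge u_2 .$$
The bivector $\omega$ has rank at most $4$. It lives on the nondegenerate space $\operatorname{span}(u_1,u_2,v_1,v_2)\oplus W$, which is orthogonal to $u_3,\dots,u_p$.

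As an operator, $\omega$ maps $\operatorname{span}(u_1,u_2)\oplus W$ into $\operatorname{span}(u_1,u_2)$. Let $\lambda,\mu$ be its eigenvalues on that plane. Then $\lambda+\mu=-\beta_{12}\ne0$, and the full spectrum consists of $\pm\lambda$, $\pm\mu$ and zeros.

*If $\lambda,\mu$ are real and distinct,* we may assume $\lambda\ne0$. Then $\pm\lambda$ are simple eigenvalues, and their eigenvectors span a nondegenerate plane $E$. We have $\omega=\omega_E+\omega'$, with $0\ne\omega_E\in\Lambda^2E$ and $\omega'\in\Lambda^2E^\perp$. By Lemma 6, the decomposable form $\omega_E\wedge\Omega_{12}$ splits off.

*If $\mu=\bar\lambda\ne\lambda$,* the four numbers $\pm\lambda,\pm\bar\lambda$ are distinct and nonzero. Define $E$ as before, over $\mathbb C$. Then $E\perp\bar E$, and the rank bound gives $\omega=\omega_E+\overline{\omega_E}$. So $F$ is of type (C).

*If $\lambda=\mu$,* the generalized eigenspaces for $\pm\lambda$ are dual totally isotropic planes. By the rank bound they span $\operatorname{supp}\omega$. In dual bases $x_1,x_2$ and $y_1,y_2$ that triangularize $\omega$,
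$$\omega=\lambda(x_1\wedge y_1+x_2\wedge y_2)+\kappa\,x_1\wedge y_2=f_1'\wedge u_2'+u_1'\wedge f_2',$$
where $u_1'=x_1$, $u_2'=y_2$, $f_1'=\lambda x_2$ and $f_2'=\lambda y_1+\kappa y_2$. Since $\langle f_1',u_2'\rangle=\lambda=\langle f_2',u_1'\rangle$, the form $F$ is of type (T) for the isotropic vectors $u_1',u_2',u_3,\dots,u_p$.

### 5.3 The case $C\neq0$, $\mathfrak h$ abelian, $B$ not symmetric semidefinite of rank $2$

Let $E\subset W$ be a nontrivial irreducible $\mathfrak h$-submodule. It is nondegenerate by (2), so it is not a line. Since $\mathfrak h$ is abelian, $E$ is a plane. It is definite, since otherwise its null lines would be invariant.

Thus $C_{kl}$ acts on $E$ as $\gamma_{kl}J$, where $J\in\Lambda^2E$ is a complex structure and $\gamma\ne0$ is a real $2$-form on $N$. Identify $E$ with $\mathbb C$ so that $J=\mathrm i$. The $E$-component $a^E$ of $a$ becomes a linear form on $N_{\mathbb C}$. By (E2), it lies in
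$$Z=\{\alpha\in (N_{\mathbb C})^\vee:(\mathrm i\gamma-\beta)\wedge\alpha=0\}.$$
Since $\mathrm i\gamma-\beta\ne0$, we have $\dim_{\mathbb C}Z\le2$.

Put $Q=\mathrm i\gamma-B$. With $w_k\in E$, the isometries (6) add to $a^E$ an arbitrary form $Q(\cdot,w)$, where $w\in N_{\mathbb C}$. They take solutions to solutions and fix $B$ and $C$. So all the forms $Q(\cdot,w)$ lie in $Z$.

We claim that $\operatorname{rank}Q\ge2$. Otherwise $Q=(x'+\mathrm ix'')\otimes(y'+\mathrm iy'')$, with $x',x'',y',y''$ real linear forms. Its imaginary part $\gamma=x'\otimes y''+x''\otimes y'$ is skew and nonzero. So $y',y''$ are independent, and $x'=\tau y'$, $x''=-\tau y''$ for some real $\tau\ne0$. Then
$$B=-\operatorname{Re}Q=-\tau(y'\otimes y'+y''\otimes y'')$$
is symmetric semidefinite of rank $2$, contrary to assumption.

The forms $Q(\cdot,w)$ therefore fill $Z$, and after an isometry we have $a^E=0$. Then
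$$F=J\wedge\nu+F',\qquad \nu=\sum_{k<l}\gamma_{kl}\Omega_{kl}\neq0,$$
with $\nu,F'\in\Lambda E^\perp$. By Lemma 6, $J\wedge\nu$ is decomposable and splits off.

### 5.4 The case $C\neq0$, $B$ symmetric of rank $m\geq2$, semidefinite if $m=2$

We show that $F$ is of type (H). By (9), $V$ was not enlarged. So $r=p$ and $W$ is euclidean.

**The representation.** Choose the basis so that $B=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_m,0,\dots,0)$, with $\varepsilon_i=\pm1$. By (ii) and (10),
$$0=[C_{ij},C_{jl}]=\varepsilon_jC_{il}\quad(i\ne j,\ \ i,j\le m<l),$$
$$0=[C_{1j},C_{1l}]=-\varepsilon_1C_{jl}\quad(j,l>m).$$
So $C_{kl}=0$ unless $k,l\le m$.

Equation (E3) now says that $\rho_{ij}=C_{ij}$ defines a nonzero homomorphism $\rho$ from the orthogonal algebra of $\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_m)$ to the compact algebra $\mathfrak{so}(W)$. For $m\ge3$, an indefinite orthogonal algebra is semisimple with no compact ideal, so it admits no such homomorphism. Hence $B$ is semidefinite for every $m$. Replacing $\Omega$ by $-\Omega$ negates all the data, so we may assume that every $\varepsilon_i=1$.

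**The modules.** Let $m\ge4$. We show that (7), which is part of (E4), forces $W$ to be harmonic. This is Dzhumadil'daev's result [D]; here is a short proof.

The operator $\rho_{12}\rho_{34}-\rho_{13}\rho_{24}+\rho_{14}\rho_{23}$ is a nonzero multiple of the difference of the Casimir operators of the two simple ideals of $\mathfrak{so}(4)$. Take an $\mathfrak{so}(m)$-highest weight vector in $W_{\mathbb C}$, of weight $(\lambda_1,\lambda_2,\dots)$. It is also a highest weight vector for $\mathfrak{so}(4)$, with spins $j_\pm=(\lambda_1\pm\lambda_2)/2$. So (7) gives
$$0=j_+(j_++1)-j_-(j_-+1)=\lambda_2(\lambda_1+1).$$
Hence the weight is $(\lambda_1,0,\dots,0)$, with $\lambda_1$ a nonnegative integer. This is the highest weight of the harmonic polynomials of degree $\lambda_1$. Real modules with isomorphic complexifications are isomorphic, so $W$ is a sum of real harmonic modules.

**The vectors $a_i$.** Equation (E2) with $i,j\le m<k$ shows that $a_k$ is invariant for $k>m$. This finishes the case $m=2$.

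Let $m\ge3$. It remains to remove $\mathbf a=(a_1,\dots,a_m)\in W^m$. From here on, all indices are at most $m$. Define operators on $W^m$ by
$$(K\mathbf w)_l=\sum_k\rho_{lk}w_k,\qquad D=K-1,\qquad \Delta=-\sum_{i<j}\rho_{ij}^2 ,$$
where the Casimir operator $\Delta$ acts componentwise and commutes with $K$. By (6), it suffices to show that $\mathbf a\in\operatorname{im}D$.

Apply $\rho_{ij}$ to (E2) and sum over $i,j$. This gives
$$-2\Delta a_k+2\sum_{i,j}\rho_{ij}\rho_{jk}a_i=0 .$$
Since $\sum_j[\rho_{ij},\rho_{jk}]=(m-2)\rho_{ik}$, we obtain $\big(K^2-(m-2)K-\Delta\big)\mathbf a=0$. Equivalently,
$$(\Delta+m-3)\,\mathbf a=D\,(D+4-m)\,\mathbf a .$$
Split $W$ into its invariants and their orthogonal complement. On the first part, $D=-1$. On the second, $\Delta+m-3$ is positive definite and commutes with $D$. So $\mathbf a\in\operatorname{im}D$, and $F$ is of type (H).

This proves that every solution is an orthogonal sum of blocks.

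### 5.5 The three supplementary statements

**(1)** A null frame requires $r\ge p$. By (8), so does a nonzero block of type (C).

**(2)** For a block of type (L), we have $r\ge p-3+\operatorname{index}\mathfrak l$. The inner product on $\mathfrak l$ is a multiple of the Killing form. If $\mathfrak l$ is noncompact, with Cartan decomposition $\mathfrak k\oplus\mathfrak p$, its index is therefore $\min(\dim\mathfrak k,\dim\mathfrak p)$, and this is at most $3$.

If $\dim\mathfrak p\le3$, then $\mathfrak k\subset\mathfrak{so}(\mathfrak p)$ gives $\dim\mathfrak l\le6$. This is impossible, since $\dim\mathfrak l\ge8$.

If $\dim\mathfrak k\le3$, then the Iwasawa decomposition, in which $\dim\mathfrak a\le\dim\mathfrak n\le\dim\mathfrak k$, gives $\dim\mathfrak l\le9$. So $\mathfrak l$ is a real form of $\mathfrak{sl}(3,\mathbb C)$. Since $\mathfrak{su}(2,1)$ has index $4$, we get $\mathfrak l=\mathfrak{sl}(3,\mathbb R)$, which has index $3$.

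**(3)** Let $r\le p-3$, and let $F=\sum F_j$ be an orthogonal sum of nonzero blocks. Write $\operatorname{supp}F_j=K_j\oplus E_j$, where $K_j$ is the radical. Since $\dim K_j\le p-3$, we can write $F_j=\nu_j\wedge G_j$, where $\nu_j$ is a volume form of $K_j$ and $G_j$ is a volume form or a Cartan form on $E_j$ of degree at least $3$.

Contracting as in Lemma 6 gives $\mathfrak g(G_j)\subset\mathfrak g(F)$ and $\operatorname{supp}F=\sum\operatorname{supp}F_j$. The radical of $\operatorname{supp}F$ is $R=\sum K_j$, and $(\operatorname{supp}F)/R=\bigoplus E_j$ as a $\mathfrak g(F)$-module.

The algebra $\mathfrak g(G_j)$ acts irreducibly on $E_j$ and trivially on the other summands. So the summands are irreducible and pairwise non-isomorphic, and $F$ determines the subspaces $R+E_j$. Since $\dim R<p$, the sum of the spaces $\Lambda^p(R+E_j)$ is direct. Hence $F$ determines the $F_j$. ∎

## 6. Proofs of Theorems 2 and 3

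**Lemma 10.** *If $r\ge p$, the solution $F=\Omega+\sum_iv_i\wedge\Omega_i$ of type (T) is not a sum of mutually orthogonal decomposable forms, real or complex.*

*Proof.* Contraction with $v_3,\dots,v_p$ gives a nonzero multiple of
$$X=M+u_1\wedge u_2,\qquad M=v_1\wedge u_2+u_1\wedge v_2 .$$
On $\operatorname{span}(u_1,u_2,v_1,v_2)$ we have $M^2=-1$, and $u_1\wedge u_2$ is a nonzero nilpotent operator commuting with $M$. So the minimal polynomial of $X$ has a repeated nonzero root.

Suppose that $F$ were an orthogonal sum of decomposable forms. Then $X=\sum X_j$, with mutually orthogonal decomposable bivectors $X_j$. These satisfy $X_jX_k=0$ for $j\ne k$, and $X_j^3=\kappa_jX_j$ for some scalars $\kappa_j$. So $X$ is annihilated by $z^3\prod(z^2-\kappa)$, where $\kappa$ runs over the distinct nonzero $\kappa_j$. This polynomial has no repeated nonzero root, a contradiction. ∎

*Proof of Theorem 2.* All the listed forms are solutions. Conversely, let $d\le2p+1$ and let $F\ne0$ be a solution. By Theorem 1, $F=F_1+F'$, where $F_1$ is a nonzero block orthogonal to $F'$.

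If $F'\ne0$, then
$$2p\le\dim\operatorname{supp}F_1+\dim\operatorname{supp}F'\le d\le2p+1 .$$
So $d\ge2p$, and both supports have dimension at most $p+1$. Every $p$-form in dimension at most $p+1$ is decomposable. Hence $F$ is a sum of two orthogonal decomposable forms.

If $F'=0$, then $F$ is a single block. Type (L) needs $d\ge2(p-3)+8=2p+2$, and type (H) also needs $d\ge2p+2$. So $F$ is of type (D), or else $r=p$ and $F$ is of type (C) or (T).

The last assertion of the theorem is Lemma 10. ∎

*Proof of Theorem 3.* Let $r\le p-1$. By Theorem 1, only blocks of type (D), and of type (L) with $\mathfrak l$ compact, can occur. A block of the second kind needs a definite subspace of dimension at least $8$ whose orthogonal complement has index at least $p-3$. This forces $r\ge p-3$ and $t\ge p+5$. So the stated condition is sufficient.

For necessity, Lemma 10 covers $r\ge p$. It remains to treat $r\ge p-3$ and $t\ge p+5$. In these signatures there is a block
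$$F=u_1\wedge\dots\wedge u_{p-3}\wedge\Psi_{\mathfrak{su}(3)} .$$
Suppose it were an orthogonal sum of decomposable forms. Contract with vectors dual to the $u_i$ and orthogonal to $\mathfrak{su}(3)$. This writes $\Psi_{\mathfrak{su}(3)}$ as a sum of decomposable $3$-forms with mutually orthogonal supports $P_j$. Then
$$\mathfrak{su}(3)\cong\mathfrak g(\Psi_{\mathfrak{su}(3)})\subset\sum_j\Lambda^2P_j .$$
The $\Lambda^2P_j$ are mutually commuting Lie algebras of dimension at most $3$. Their sum therefore has a chain of ideals with quotients of dimension at most $3$, and it cannot contain a simple algebra of dimension $8$. ∎

**Remark.** In split signature, the conjecture of [FP] remains true after complexifying and passing to limits. Indeed, every form of type (T) is a limit of sums of two orthogonal decomposable forms. To see this, normalize $\Omega=u_1\wedge\dots\wedge u_p$ and put
$$x_i=u_i+\epsilon f_i,\qquad y_j=u_j-\epsilon f_j+\epsilon^2g_j .$$
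Here the $g_j$ solve $\langle x_i,g_j\rangle=\langle f_i,f_j\rangle$, and they can be chosen bounded as $\epsilon\to0$ because the $u_i$ are independent. The symmetry condition in (T) gives $\langle x_i,y_j\rangle=0$ for all $i,j$, and
$$\frac{x_1\wedge\dots\wedge x_p-y_1\wedge\dots\wedge y_p}{2\epsilon}\longrightarrow\sum_if_i\wedge\Omega_i .$$
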